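\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{{\overline{p}}}
\newcommand{\oq}{{\overline{q}}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\bN}{\widetilde{\mathbf{N}}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\uR}{\underline{\mathbf{R}}}
\newcommand{\IH}{\mathscr{H}}
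\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\rc}{\mathring{\mathtt{c}}}
\newcommand{\tv}{\mathtt{v}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}

\title{A direct proof that blown-up cochains realize Deligne's sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chataur, Saralegi-Aranguren and Tanr\'e proved that the sheaf of blown-up intersection cochains of a pseudomanifold is isomorphic to Deligne's sheaf, compatibly with products. We give a short proof that starts from the definitions. Blown-up cochains are viewed as linear forms on the tensor product of an exterior algebra with the complex of filtered singular chains. Operators on ordinary chains then act on them, and each of the two local axioms of Deligne follows from one explicit contraction. Perversities are arbitrary and paracompactness is not needed.
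\end{abstract}

\maketitle

\tableofcontents

On a topological manifold, two facts identify singular cohomology with the cohomology of the constant sheaf $\uR$. Coning simplices to the centre of a ball shows that singular cochains resolve $\uR$, and the theorem of small simplices shows that sheafification does not change their cohomology. This paper carries the same argument over to pseudomanifolds.

\medskip
\paragraph{\bf Deligne's sheaves and blown-up cochains}
On a pseudomanifold $X$ with a perversity $\op$, the role of $\uR$ is played by Deligne's sheaf $\bQ^*_\op$, introduced in \cite{GM} and extended to arbitrary perversities by Friedman \cite{Fr}. In the derived category $\cD(X)$ there are products
\[
\mu\colon \bQ^*_\op\otimes^L\bQ^*_\oq\to\bQ^*_{\op+\oq},
\]
characterized by the fact that they extend the multiplication of $\uR$ from the regular part. The role of singular cochains is played by the blown-up intersection cochains $\tN^*_\op$ of Chataur, Saralegi-Aranguren and Tanr\'e \cite{CST1,CST2}, whose cup product is defined at the cochain level. Write $\IH^*_\op$ for their cohomology and $\bN^*_\op$ for their sheafification. We reprove the main theorem of \cite{CST3}.

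\begin{theorem}\label{thm:main}
Let $X$ be a pseudomanifold. For every perversity $\op$ there is an isomorphism $\phi_\op\colon\bN^*_\op\to\bQ^*_\op$ in $\cD(X)$, and it induces an isomorphism
\[
\IH^*_\op(X;R)\cong\mathbb{H}^*(X;\bQ^*_\op).
\]
These isomorphisms, of sheaves and of cohomology, carry the cup product to $\mu$.
\end{theorem}

\paragraph{\bf Earlier work}
The proof in \cite{CST3} is the only one we know, and later work such as \cite{CT} refers to it. It checks Deligne's axioms by quoting the theory built in \cite{CST2}. It uses the theorem of small cochains, for which a subdivision of the blown-up complex is constructed, the invariance under product with $\R$, and the cone formula (Theorems B, D and E there). It also uses an action of ordinary cochains to obtain softness. For the linear dual of the intersection chains, which is a different complex, an analogous comparison is due to Friedman and McClure \cite{FM}.

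\medskip
\paragraph{\bf The present proof}
We keep the plan of checking the axioms, but quote none of these results. The blow-up of a simplex is built with $n=\dim X$ virtual vertices, and \cite[Section 2]{CST2} computes with them by adjoining vertices to cochains, one tensor factor at a time. We gather all the virtual vertices into one exterior algebra $\Lambda$, kept apart from the simplex. A blown-up cochain becomes a linear form on $\Lambda\otimes C_*$, where $C_*$ is the complex of filtered singular chains with its usual boundary. This has three consequences.
\begin{itemize}
\item The vanishing axiom is given by the ordinary cone operator on $C_*$.
\item The attaching axiom is given by multiplication by one generator of $\Lambda$.
\item Small cochains can be treated on $C_*$. Pushing chains into the interior of a simplex reduces the question to the classical, unfiltered theorem.
\end{itemize}
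No blown-up simplex is subdivided and no cohomology of a link is computed. Apart from basic sheaf theory, the only result we quote is the classical theorem of small simplices, which we apply to an open Euclidean simplex.

The tools themselves are familiar. Cone operators on singular intersection chains go back to King \cite{Ki}, and Proposition~\ref{prop:small} is an acyclic carrier argument. Proposition~\ref{prop:descent} is a descent argument in the spirit of \cite{BG}; for ordinary singular cochains, paracompactness was removed by Sella \cite{Se} and Petersen \cite{Pe}. Lemma~\ref{lem:rigid} is the standard extension lemma of \cite{GM}, \cite[V.9]{Bo} and \cite{Fr}, whose short proof we include.

\medskip
\paragraph{\bf Outline}
Section~\ref{sec:recall} contains the definitions. Section~\ref{sec:exterior} gives the description by $\Lambda\otimes C_*$ and the two contractions. Section~\ref{sec:small} passes from cochains to sheaves, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

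\medskip
Throughout, coefficients lie in a \textbf{principal ideal domain} $R$, which we omit from the notation. The open cone on a space $L$ is $\rc L$, with apex $\tv$.

\section{Pseudomanifolds, cochains and sheaves}\label{sec:recall}

\begin{quote}
This section defines the objects that appear in Theorem~\ref{thm:main}.
\end{quote}

\subsection{Topological background}

Let $X$ be a Hausdorff space filtered by closed subsets $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_n=X$, with $X_{n-1}\ne X$. The points of $X_i\setminus X_{i-1}$ have \textbf{level} $i$. The components of this set are the \textbf{strata} of level $i$; they are \textbf{regular} if $i=n$ and \textbf{singular} otherwise. We put $Y_i=X\setminus X_{i-1}$, so that $Y_0=X$ and $Y_n$ is the regular part.

\begin{definition}
The space $X$ is a \textbf{pseudomanifold} if each $X_i\setminus X_{i-1}$ is an $i$-manifold or empty, and each point $x$ of level $i<n$ has an open neighbourhood $V\cong\R^i\times\rc L$, with $L$ a compact pseudomanifold of dimension $n-i-1$. Here $x$ corresponds to $(0,\tv)$, the points $(u,\tv)$ have level $i$, and for $s>0$ the level of $(u,[y,s])$ is $i+1$ plus the level of $y$. We call $V$ a \textbf{conical chart} at $x$. A \textbf{perversity} is an integer-valued function $\op$ on the strata which vanishes on the regular ones.
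\end{definition}

As $L$ is compact, the conical charts at $x$ form a basis of neighbourhoods. From now on $X$ and $\op$ are fixed.

\subsection{Blown-up intersection cochains}

A singular simplex $\sigma\colon\Delta\to X$ is \textbf{filtered} if each $\sigma^{-1}X_i$ is a face of $\Delta$, possibly empty. Then $\sigma^{-1}X_i=\Delta_0*\dots*\Delta_i$, where $\Delta_j$ is spanned by the vertices of level $j$. One may also ask that the vertices be listed by increasing level; all our constructions respect this convention. Since $\sigma^{-1}(X_i\setminus X_{i-1})$ is convex, $\sigma$ meets at most one stratum of each level. It is \textbf{regular} if $\Delta_n\neq\emptyset$. In that case its \textbf{blow-up} is
\[
\widetilde\Delta=\tc\Delta_0\times\dots\times\tc\Delta_{n-1}\times\Delta_n,\qquad \tc\Delta_i=\Delta_i*v_i,
\]
where $v_0,\dots,v_{n-1}$ are the \textbf{virtual vertices}. The cells of $\widetilde\Delta$ are the products $G=G_0\times\dots\times G_n$ of non-empty faces of the factors. Its cellular cochain complex is $N^*(\tc\Delta_0)\otimes\dots\otimes N^*(\tc\Delta_{n-1})\otimes N^*(\Delta_n)$, where $N^*$ denotes simplicial cochains.

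\begin{definition}\label{def:blown}
Let $\cF$ be a family of filtered simplices which is closed under taking faces. A \textbf{blown-up cochain} $\omega$ on $\cF$ assigns to each regular $\sigma\in\cF$ a cellular cochain $\omega_\sigma$ on $\widetilde\Delta$, compatibly with restriction to regular faces. It is \textbf{$\op$-allowable} if $\omega_\sigma(G)=0$ whenever $\sigma$ meets a stratum $S$ of level $i<n$ and
\[
v_i\notin G_i,\qquad \dim G_{i+1}+\dots+\dim G_n>\op(S).
\]
The complex $\tN^*_\op(\cF)$ consists of the $\omega$ such that $\omega$ and $\delta\omega$ are $\op$-allowable.
\end{definition}

Allowability is the condition $\|\omega\|_S\le\op(S)$ of \cite{CST2,CST3}, written on cells. For $U\subset X$ open, the family of all filtered simplices of $U$ gives the complex $\tN^*_\op(U)$, with cohomology $\IH^*_\op(U)$. If $\cU$ is an open cover of $U$, the \textbf{$\cU$-small} simplices, those lying in a member of $\cU$, give $\tN^{*,\cU}_\op(U)$. The sheaf $\bN^*_\op$ is the sheafification of $U\mapsto\tN^*_\op(U)$; see also Remark~\ref{rem:flabby}.

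The simplicial cup products on the tensor factors define the cup product $\tN^*_\op(U)\otimes\tN^*_\oq(U)\to\tN^*_{\op+\oq}(U)$, a chain map natural in $U$ \cite[Section 4]{CST2}. For $U\subset Y_n$ we have $\widetilde\Delta=\Delta$, and we recover the singular cochain algebra. Since $Y_n$ is locally contractible, the constant cochain $1$ gives a multiplicative quasi-isomorphism
\begin{equation}\label{eq:unit}
\uR\longrightarrow\bN^*_\op|_{Y_n}.
\end{equation}

\subsection{Deligne's sheaves}

Let $j_i\colon Y_{i+1}\hookrightarrow Y_i$ be the inclusion. Deligne's sheaf is defined in \cite[Section 3]{Fr} by descending induction:
\begin{equation}\label{eq:deligne}
\bQ^*_\op|_{Y_n}=\uR,\qquad
\bQ^*_\op|_{Y_i}=\tau_{\le\op}\,Rj_{i*}\bigl(\bQ^*_\op|_{Y_{i+1}}\bigr).
\end{equation}
Here $\tau_{\le\op}$ takes the subcomplex whose stalks are unchanged on $Y_{i+1}$ and are truncated by $\tau_{\le\op(S)}$ on each stratum $S$ of level $i$.

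\section{Blown-up cochains and the exterior algebra}\label{sec:exterior}

\begin{quote}
We separate the virtual vertices from the simplex in Proposition~\ref{prop:model}. The two local computations behind Deligne's axioms follow at once.
\end{quote}

\subsection{Null generators}

Let $\Lambda$ be the exterior algebra on $v_0,\dots,v_{n-1}$, with the derivation $\partial v_i=1$ and the basis of monomials $v_J$, $J\subset\{0,\dots,n-1\}$. Let $C_*(\cF)$ be the singular chain complex spanned by all simplices of $\cF$, regular or not. The complex $\Lambda\otimes C_*(\cF)$ has the \textbf{generators} $v_J\sigma$, with
\[
\partial(v_J\sigma)=(\partial v_J)\sigma+(-1)^{|J|}v_J\,\partial\sigma,
\qquad \deg(v_J\sigma)=|J|+\dim\sigma-n.
\]
For $0\le i\le n$, let $a_i(\sigma)$ be the number of vertices of $\sigma$ of level $>i$. Put
\[
t_i(v_J\sigma)=a_i(\sigma)+\#\{j\in J\mid j>i\}-(n-i).
\]
Put also $p_i(\sigma)=\op(S)$ if $\sigma$ meets a stratum $S$ of level $i$, and $p_i(\sigma)=-\infty$ if it meets none.

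\begin{definition}
A generator $v_J\sigma$ is \textbf{null at level} $i\in\{0,\dots,n\}$ if $i\notin J$ and $t_i(v_J\sigma)>p_i(\sigma)$. It is \textbf{null} if it is null at some level.
\end{definition}

In particular, $v_J\sigma$ is null at level $n$ exactly when $\sigma$ is not regular.

\begin{proposition}\label{prop:model}
Naturally in $\cF$, the complex $\tN^*_\op(\cF)$ is isomorphic to the complex of linear forms $\omega$ on $\Lambda\otimes C_*(\cF)$ such that $\omega$ and $\delta\omega=\omega\circ\partial$ vanish on all null generators.
\end{proposition}

\begin{proof}
For a regular simplex $\Delta$, form the exterior algebra on the $v_i$ and the vertices of $\Delta$, with the derivation $\partial$ sending each of them to $1$. Write a face as the product of its vertices, and give $v_i$ the level $i$. Call a monomial \emph{full} if it has a factor of each level $0,\dots,n$. The other monomials span a subcomplex. The map
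\[
G_0\times\dots\times G_n\longmapsto(-1)^{\sum_i i\dim G_i}\,G_0G_1\cdots G_n
\]
identifies the cellular chains of $\widetilde\Delta$ with the quotient by this subcomplex. Indeed, it matches cells with full monomials. Moreover, the term containing $\partial G_i$ has the sign $(-1)^{\sum_{j<i}\dim G_j}$ in the boundary of the cell, and $(-1)^i$ times this sign in the boundary of the monomial; the prefactor makes up the difference. This identification commutes with the inclusions of regular faces.

Each full monomial is $\pm v_JF$ for a unique $J$ and a unique face $F$, which is regular. So a compatible family $(\omega_\sigma)$ amounts to an arbitrary choice of values on the full generators $v_J\sigma$, that is, to a linear form vanishing on the others. The coboundaries agree up to a sign convention depending only on the degree, which does not change the isomorphism class.

Finally, $v_J\sigma$ fails to be full exactly when $p_i(\sigma)=-\infty$ for some $i\notin J$. If it is full and corresponds to the cell $G$, then $\deg(v_J\sigma)=\dim G$ and $t_i(v_J\sigma)=\sum_{j>i}\dim G_j$, while $i\notin J$ means $v_i\notin G_i$. It is therefore null exactly when Definition~\ref{def:blown} requires $\omega_\sigma(G)=0$.
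\end{proof}

We use this description from now on. A linear map $f$ of degree $e$ on filtered chains extends by $f(v_J\sigma)=(-1)^{e|J|}v_Jf(\sigma)$. This extension respects the commutator $[\partial,f]=\partial f-(-1)^ef\partial$.

\subsection{Two contractions}

Let $V\cong\R^i\times\rc L$ be a conical chart at a point $x$ of a singular stratum $S$ of level $i$. Simplices of $V$ miss all levels below $i$. So if $v_J\sigma$ is not null at any of these levels, $J$ contains $0,\dots,i-1$. If in addition $i\notin J$ and $\Delta_i\ne\emptyset$, then $\dim\sigma=a_i(\sigma)+\dim\Delta_i$ gives
\begin{equation}\label{eq:degree}
\deg(v_J\sigma)=t_i(v_J\sigma)+\dim\Delta_i.
\end{equation}

\begin{proposition}\label{prop:vanishing}
We have $\IH^k_\op(V)=0$ for $k>\op(S)$.
\end{proposition}

\begin{proof}
The scaling $r\cdot(u,[y,s])=(ru,[y,rs])$, for $0\le r\le1$, contracts $V$ to $x$ and preserves the strata for $r>0$. Hence the cone on a filtered simplex, with a new first vertex $e$,
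\[
\kappa\sigma\bigl((1-r)e+rz\bigr)=r\cdot\sigma(z),
\]
is again filtered. As usual, $\partial\kappa\sigma+\kappa\partial\sigma=\sigma$, except that the right side is $\sigma-[x]$ if $\dim\sigma=0$. Let $\omega\in\tN^k_\op(V)$ be a cocycle. The generators $v_J[x]$ are null, so $\delta(\omega\circ\kappa)=\omega$.

It remains to see that $v_J\kappa\sigma$ is null whenever $v_J\sigma$ is null of degree $k-1$. The cone adds one vertex, of level $i$. It therefore preserves nullity at every level $j\ne i$, and also at level $i$ if $\sigma$ meets $S$. In the remaining case, $v_J\sigma$ is null only at level $i$ and $\sigma$ misses $S$. Then $\kappa\sigma$ has exactly one vertex of level $i$, and \eqref{eq:degree} gives $t_i(v_J\kappa\sigma)=k>\op(S)$, as required.
\end{proof}

\begin{proposition}\label{prop:attaching}
The kernel of the restriction $\tN^*_\op(V)\to\tN^*_\op(V\setminus S)$ has no cohomology in degrees $k\le\op(S)+1$.
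\end{proposition}

\begin{proof}
Let $\omega$ be a cocycle of degree $k$ in the kernel, and put $\eta(c)=\omega(v_ic)$. From $\partial(v_ic)=c-v_i\partial c$ we get $\delta\eta=\omega$. Like $\omega$, the form $\eta$ vanishes on $v_J\sigma$ when $\sigma$ misses $S$.

Let $v_J\sigma$ be null of degree $k-1$, with $\sigma$ meeting $S$. It cannot be null only at level $i$, for \eqref{eq:degree} would give $\op(S)<t_i(v_J\sigma)\le k-1$. So it is null at a level $j\neq i$. Then $v_iv_J\sigma$ is zero or, up to sign, a generator null at level $j$: for $j<i$ we have $p_j(\sigma)=-\infty$, and for $j>i$ the number $t_j$ is unchanged. Thus $\eta(v_J\sigma)=0$, and $\eta$ is a primitive of $\omega$ in the kernel.
\end{proof}

\section{From cochains to sheaves}\label{sec:small}

\begin{quote}
We show that blown-up intersection cochains can be glued and extended. In Proposition~\ref{prop:descent} we deduce that they compute the hypercohomology of their sheafification.
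\end{quote}

\subsection{Monotone operators}

\begin{definition}
Write $\tau\preceq\sigma$ if, whenever $\tau$ meets a stratum, of level $i$ say, $\sigma$ meets the same stratum and $a_i(\tau)\ge a_i(\sigma)$. A homogeneous linear map $f\colon C_*(\cF)\to C_*(\cF')$ is \textbf{monotone} if each $f(\sigma)$ is a linear combination of simplices $\tau\preceq\sigma$.
\end{definition}

\begin{lemma}\label{lem:monotone}
If $f$ and $[\partial,f]$ are monotone, then $\omega\mapsto\omega\circ f$ maps $\tN^*_\op(\cF')$ to $\tN^*_\op(\cF)$.
\end{lemma}

\begin{proof}
Let $v_J\sigma$ be null at level $i$ and let $\tau\preceq\sigma$. Either $p_i(\tau)=-\infty$, or $p_i(\tau)=p_i(\sigma)$ and $t_i(v_J\tau)\ge t_i(v_J\sigma)$. In both cases $v_J\tau$ is null. Hence $\omega\circ f$ vanishes on null generators, and so does $\delta(\omega\circ f)=\pm\bigl(\delta\omega\circ f-\omega\circ[\partial,f]\bigr)$.
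\end{proof}

\subsection{Small cochains}

Let $\sigma\colon\Delta\to X$ be a filtered simplex of dimension $d$, and filter $\Delta$ by the faces $\sigma^{-1}X_i$. Say that a chain of filtered singular simplices of $\Delta$ has \textbf{defect at most} $e$ if each of its simplices $\lambda$ satisfies $a_i(\lambda)\ge a_i(\sigma)-e$ for all $i$.

We recall the classical theorem of small simplices \cite[Proposition 2.21]{Ha}: for an open cover of any space, the inclusion of the small singular chains into all singular chains induces an isomorphism in homology.

\begin{lemma}\label{lem:fill}
Let $d\geq1$ and let $\cV$ be an open cover of $\Delta$. Let $z$ be a $\cV$-small filtered reduced cycle of $\Delta$, of degree $m\ge d-1$ and defect at most $1$. Then $z$ bounds a $\cV$-small filtered chain of defect at most $0$.
\end{lemma}

\begin{proof}
If $\sigma^{-1}X_i=\Delta$, then $a_i(\sigma)=0$ and there is no condition at level $i$. So only the proper faces $A=\sigma^{-1}X_i$ matter.

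Push $\Delta$ towards its barycentre $b$ by the homotopy $H(y,r)=(1-\varepsilon r)y+\varepsilon rb$, $0\le r\le1$. The usual prism operator gives a chain $\Pi z$ with $\partial\Pi z=z'-z$, where $z'$ lies in the interior of $\Delta$. For small $\varepsilon>0$, both $\Pi z$ and $z'$ are $\cV$-small, by compactness. A simplex $\lambda\colon[e_0,\dots,e_m]\to\Delta$ of $z$ contributes to $\Pi z$ the restrictions of $H\circ(\lambda\times\id)$ to
\[
[(e_0,0),\dots,(e_\ell,0),(e_\ell,1),\dots,(e_m,1)],\qquad 0\le\ell\le m.
\]
The preimage of $A$ in such a simplex is the face $([e_0,\dots,e_\ell]\cap\lambda^{-1}A)\times\{0\}$. So this simplex is filtered. It has one more vertex than $\lambda$, and no more vertices in $A$. Hence $\Pi z$ has defect at most $0$.

The interior of $\Delta$ is convex, so by the classical theorem $z'$ bounds a $\cV$-small chain $c'$ in the interior. The simplices of $c'$ miss every proper face $A$. They are therefore filtered, with $m+2\ge a_i(\sigma)$ vertices outside $A$. The chain $c'-\Pi z$ has the required properties.
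\end{proof}

\begin{proposition}\label{prop:small}
For any open cover $\cU$ of an open set $U\subset X$, the restriction $\tN^*_\op(U)\to\tN^{*,\cU}_\op(U)$ is a surjective quasi-isomorphism.
\end{proposition}

\begin{proof}
For each filtered simplex $\sigma\colon\Delta\to U$ we construct filtered chains $r_\sigma$ and $s_\sigma$ of $\Delta$, of degrees $\dim\sigma$ and $\dim\sigma+1$ and of defect at most $0$, such that $r_\sigma$ is $\sigma^{-1}\cU$-small and
\begin{equation}\label{eq:rs}
\partial r_\sigma=\sum_\ell(-1)^\ell r_{\sigma_\ell},\qquad
\partial s_\sigma=\id_\Delta-r_\sigma-\sum_\ell(-1)^\ell s_{\sigma_\ell}.
\end{equation}
Here the $\sigma_\ell$ are the facets of $\sigma$, and their chains are regarded as chains of $\Delta$.

If $\sigma$ is $\cU$-small, in particular if it is a point, take $r_\sigma=\id_\Delta$ and $s_\sigma=0$. For the other simplices, use induction on the dimension. Since $a_i(\sigma_\ell)\ge a_i(\sigma)-1$, the chains attached to the facets have defect at most $1$ in $\Delta$. By \eqref{eq:rs} for the facets, the right side of the first equation is a reduced cycle. Lemma~\ref{lem:fill}, with $\cV=\sigma^{-1}\cU$, provides $r_\sigma$. The right side of the second equation is then a cycle, and the same lemma with $\cV=\{\Delta\}$ provides $s_\sigma$.

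Put $\rho(\sigma)=\sigma_*r_\sigma$ and $D(\sigma)=\sigma_*s_\sigma$. These chains lie in the image of $\sigma$, so the bound on the defect makes $\rho$ and $D$ monotone. By \eqref{eq:rs}, $\rho$ is a chain map retracting the filtered chains onto the small ones, and $[\partial,D]=\id-\rho$. By Lemma~\ref{lem:monotone}, composition with $\rho$ is a section of the restriction map, and composition with $D$ shows that it is a homotopy inverse.
\end{proof}

\subsection{Flabbiness and hypercohomology}

\begin{proposition}\label{prop:flabby}
For every open set $W\subset X$, the restriction $\tN^*_\op(X)\to\tN^*_\op(W)$ is surjective. Hence so are all restriction maps of the presheaf $\tN^*_\op$.
\end{proposition}

\begin{proof}
Put $Y_{n+1}=\emptyset$. It suffices to extend a cochain $\omega$ from $W'=W\cup Y_{i+1}$ to $W'\cup Y_i$, successively for $i=n,\dots,0$. Let $O=W'\cap Y_i$. For a filtered simplex $\sigma$ of $Y_i$, put $f(\sigma)=\sigma$ if $\sigma$ lies in $O$, and $f(\sigma)=0$ otherwise. The map $f$ is monotone.

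So is $[\partial,f]$. It vanishes on the simplices of $O$, and sends any other $\sigma$ to a signed sum of its facets lying in $O$. All points of $Y_i\setminus O$ have level $i$, so such a $\sigma$ maps some point of $\Delta_i$ outside $O$. A facet $\tau$ lying in $O$ must therefore omit a vertex of level $i$, the lowest level of $Y_i$. This gives $\tau\preceq\sigma$.

By Lemma~\ref{lem:monotone}, $\omega|_O\circ f$ is an extension of $\omega|_O$ to $Y_i$. Together with $\omega$ it defines a $\{W',Y_i\}$-small cochain, which extends to $W'\cup Y_i$ by Proposition~\ref{prop:small}.
\end{proof}

Fix a quasi-isomorphism from $\bN^*_\op$ to a bounded below complex $\bI^*$ of injective sheaves. These sheaves are flabby.

\begin{proposition}\label{prop:descent}
For every open set $U\subset X$, the map $\tN^*_\op(U)\to\Gamma(U;\bI^*)$ is a quasi-isomorphism. Thus $\IH^*_\op(U)\cong\mathbb{H}^*(U;\bN^*_\op)$.
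\end{proposition}

\begin{proof}
Let $K(U)$ be the mapping cone. Then $K$ is a bounded below complex of presheaves with acyclic stalks, and it has the following properties.
\begin{enumerate}[(a)]
\item Its restriction maps are surjective.
\item The map $K(W\cup V)\to K(W)\times_{K(W\cap V)}K(V)$ is surjective, with acyclic kernel.
\item $K(\bigcup W_\alpha)=\varprojlim K(W_\alpha)$ for every totally ordered family of open sets.
\end{enumerate}
Indeed, a complex of flabby sheaves has these properties. So does $\tN^*_\op$, by Proposition~\ref{prop:flabby}, by Proposition~\ref{prop:small}, and by the compactness of simplices, respectively.

We show by induction on $k$ that $H^k(K(U))=0$ for all $U$. Let $c\in K^k(U)$ be a cocycle. By (c) and Zorn's lemma, there is a maximal pair $(W,b)$ with $W\subset U$ open and $\delta b=c|_W$. Suppose that $x\in U\setminus W$. As the stalk at $x$ is acyclic, $c$ has a primitive $b'$ on an open neighbourhood $V\subset U$ of $x$. By induction, $b-b'=\delta a$ on $W\cap V$. Extend $a$ to $V$ by (a) and replace $b'$ with $b'+\delta a$, so that $b$ and $b'$ agree on $W\cap V$. By (b), they are the restrictions of some $b''$ defined on $W\cup V$. The cocycle $c-\delta b''$ lies in the acyclic kernel of (b). After adding to $b''$ an element of this kernel, we have $\delta b''=c$ on $W\cup V$. This contradicts maximality, so $W=U$.
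\end{proof}

\begin{remark}\label{rem:flabby}
In \cite{CST3}, the sheaf is described by its sections $U\mapsto\varinjlim_{\cU}\tN^{*,\cU}_\op(U)$. By Proposition~\ref{prop:small}, $\tN^*_\op(U)$ maps onto this limit. An element of the kernel vanishes locally, so the two presheaves have the same stalks. Thus, whenever that formula defines a sheaf, the sheaf is our $\bN^*_\op$, and it is flabby by Proposition~\ref{prop:flabby}.
\end{remark}

\section{Comparison with Deligne's sheaves}\label{sec:proof}

\begin{quote}
One extension lemma now gives both the isomorphism of Theorem~\ref{thm:main} and its compatibility with products.
\end{quote}

For a bounded below complex of sheaves $\bF$ on $X$ and for $i<n$, complete the attaching map to a distinguished triangle
\begin{equation}\label{eq:triangle}
\bG_i\longrightarrow\bF|_{Y_i}\longrightarrow Rj_{i*}(\bF|_{Y_{i+1}})\longrightarrow\bG_i[1].
\end{equation}
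Deligne's vanishing and attaching axioms ask that, for every singular stratum $S$, of level $i$ say, and every $x\in S$,
\begin{itemize}
\item[$(V_\op)$] $H^k(\bF_x)=0$ for $k>\op(S)$,
\item[$(A_\op)$] $H^k((\bG_i)_x)=0$ for $k\le\op(S)+1$.
\end{itemize}
By \eqref{eq:deligne}, $\bQ^*_\op$ satisfies both, since the fibre of a truncation map $\tau_{\le p}M\to M$ is $(\tau_{>p}M)[-1]$.

\begin{lemma}\label{lem:rigid}
If $\bE$ satisfies $(V_\op)$ and $\bF$ satisfies $(A_\op)$, then every morphism $\bE|_{Y_n}\to\bF|_{Y_n}$ in $\cD(Y_n)$ extends uniquely to a morphism $\bE\to\bF$ in $\cD(X)$.
\end{lemma}

\begin{proof}
The cohomology of $\bG_i$ is supported on the closed subset $X_i\setminus X_{i-1}$ of $Y_i$. This subset is a manifold, hence the topological sum of its strata $S$. By adjunction,
\[
\Hom(\bE|_{Y_i},\bG_i[e])=\prod_S\Hom(\bE|_S,\bG_i[e]|_S).
\]
For $e=0,1$ each factor is zero, because the source has cohomology in degrees $\le\op(S)$ and the target in degrees $>\op(S)$. The triangle \eqref{eq:triangle} then shows that restriction is a bijection from $\Hom(\bE|_{Y_i},\bF|_{Y_i})$ to $\Hom(\bE|_{Y_{i+1}},\bF|_{Y_{i+1}})$. Apply this for $i=0,\dots,n-1$.
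\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(Axioms) The sheaf $\bN^*_\op$ satisfies $(V_\op)$ by Proposition~\ref{prop:vanishing}. Since $\bI^*$ is flabby, the corresponding $\bG_i$ is the kernel of $\bI^*|_{Y_i}\to j_{i*}(\bI^*|_{Y_{i+1}})$. Its sections over a conical chart $V$ at $x\in S$ form the kernel of the surjection $\Gamma(V;\bI^*)\to\Gamma(V\setminus S;\bI^*)$. By Propositions~\ref{prop:flabby} and~\ref{prop:descent} and the five lemma, this kernel has the same cohomology as the kernel in Proposition~\ref{prop:attaching}. Hence $(A_\op)$ holds.

(Isomorphism) By Lemma~\ref{lem:rigid}, the isomorphism \eqref{eq:unit} and its inverse extend to morphisms $\bQ^*_\op\to\bN^*_\op$ and $\phi_\op\colon\bN^*_\op\to\bQ^*_\op$. Their two composites extend the identity, so they are identities by uniqueness. With Proposition~\ref{prop:descent}, we obtain
\[
\IH^*_\op(X)\cong\mathbb{H}^*(X;\bN^*_\op)\cong\mathbb{H}^*(X;\bQ^*_\op).
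\]

(Products) The derived tensor product is computed on stalks and adds upper bounds on cohomological degrees. So $\bQ^*_\op\otimes^L\bQ^*_\oq$ and $\bN^*_\op\otimes^L\bN^*_\oq$ satisfy $(V_{\op+\oq})$. For the first complex, Lemma~\ref{lem:rigid} gives the existence and uniqueness of $\mu$. On the second, consider the two morphisms
\[
\phi_{\op+\oq}\circ\cup,\quad \mu\circ(\phi_\op\otimes^L\phi_\oq)\ \colon\ \bN^*_\op\otimes^L\bN^*_\oq\longrightarrow\bQ^*_{\op+\oq},
\]
where $\cup$ is precomposed with the canonical map from $\otimes^L$ to $\otimes$. Through \eqref{eq:unit}, both restrict on $Y_n$ to the multiplication of $\uR$. They are therefore equal, by the same lemma.

Finally, the isomorphism of Proposition~\ref{prop:descent} sends a cocycle $\omega\in\tN^k_\op(X)$ to the morphism $\uR\to\bN^*_\op[k]$ that it defines. The product in hypercohomology tensors two such morphisms and composes with $\cup$, and this gives the morphism defined by the cup product of the two cocycles. So the isomorphisms in cohomology are multiplicative as well.
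\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} A. Borel et al., \emph{Intersection cohomology}, Progr. Math. 50, Birkh\"auser, 1984.

\bibitem{BG} K. S. Brown and S. M. Gersten, \emph{Algebraic $K$-theory as generalized sheaf cohomology}, Lecture Notes in Math. 341, Springer, 1973, 266--292.

\bibitem{CST1} D. Chataur, M. Saralegi-Aranguren and D. Tanr\'e, \emph{Intersection cohomology, simplicial blow-up and rational homotopy}, Mem. Amer. Math. Soc. 254 (2018); arXiv:1205.7057.

\bibitem{CST2} D. Chataur, M. Saralegi-Aranguren and D. Tanr\'e, \emph{Blown-up intersection cohomology}, Contemp. Math. 708 (2018), 45--102; arXiv:1701.00684.

\bibitem{CST3} D. Chataur, M. Saralegi-Aranguren and D. Tanr\'e, \emph{Blown-up intersection cochains and Deligne's sheaves}, Geom. Dedicata 204 (2020), 315--337; arXiv:1801.02992.

\bibitem{CT} D. Chataur and D. Tanr\'e, \emph{Natural operations in intersection cohomology}, arXiv:2005.04960.

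\bibitem{Fr} G. Friedman, \emph{Intersection homology with general perversities}, Geom. Dedicata 148 (2010), 103--135.

\bibitem{FM} G. Friedman and J. E. McClure, \emph{Intersection homology duality and pairings: singular, PL, and sheaf-theoretic}, arXiv:1812.10585.

\bibitem{GM} M. Goresky and R. MacPherson, \emph{Intersection homology II}, Invent. Math. 72 (1983), 77--129.

\bibitem{Ha} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Ki} H. C. King, \emph{Topological invariance of intersection homology without sheaves}, Topology Appl. 20 (1985), 149--160.

\bibitem{Pe} D. Petersen, \emph{A remark on singular cohomology and sheaf cohomology}, arXiv:2102.06927.

\bibitem{Se} Y. Sella, \emph{Comparison of sheaf cohomology and singular cohomology}, arXiv:1602.06674.

\end{thebibliography}

\end{document}
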